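\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Cubic integrals and the Leibniz rule]
{Cubic integrals of geodesic flows on surfaces and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Matveev--Shevchishin criterion for the existence
of a cubic integral with a prescribed Birkhoff--Kolokoltsov $3$-codifferential:
their invariants are components of a single symmetric $2$-tensor. For one
exceptional class of metrics their two invariants are proportional and the
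original proof has a gap. We cover this class by changing one invariant;
whether the unchanged pair suffices there is left open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and results}
Let $(S,g)$ be a smooth oriented Riemannian surface, and let
$H=\frac12g^{ij}p_ip_j$ be the Hamiltonian of its geodesic flow. A \emph{cubic
integral} is a function on $T^*S$ that is a cubic form on each fibre and is
constant along the flow.

Choose a local complex coordinate $z=x+\mathrm{i}y$ with
$g=\lambda\,dz\,d\bar z$, and put $p=\frac12(p_x-\mathrm{i}p_y)$. Every real
cubic form in the momenta can be written in exactly one way as
\begin{equation}\label{ab}
F=\Re\,(a\,p^3+b\,p^2\bar p).
\end{equation}
The tensor $A=a\,\partial_z^{\otimes3}$ does not depend on the choice of $z$.
It is the \emph{Birkhoff--Kolokoltsov $3$-codifferential} of $F$, and it is
holomorphic whenever $F$ is an integral \cite{Bi,Kol}. Matveev and Shevchishin
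\cite{Ma-Sh} call $A$ \emph{compatible with $g$} if it comes from a cubic
integral, and they study the converse problem:
\begin{quote}
\emph{Which holomorphic $3$-codifferentials are compatible with a given
metric?}
\end{quote}
Their main theorem answers this by two differential invariants. Its proof
introduces a local potential, prolongs the equation for the potential to the
fourth order in a complex covariant calculus, and ends with an elimination and
an involutivity argument. We replace these steps by the Leibniz rule, one use
of the Ricci identity, and the formula for the trace of a $2\times2$ matrix.
The precise relation between our statements and theirs is described in
\S\ref{compare}.

\subsection{Main theorems}
We sum over repeated indices, move indices with $g$, and denote covariant
derivatives by a semicolon. In arbitrary oriented coordinates the area form is
$\omega=\lambda\,dx\wedge dy$ with $\lambda=\sqrt{\det(g_{ij})}$, and the
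bracket of two functions on $S$ is defined by $du\wedge dv=\{u,v\}\,\omega$.
Let $R$ be the Gauss curvature. Put
\[
\hat A:=\Re A,\qquad T^{jk}:=4\hat A^{ijk}{}_{;i},
\]
and, with the abbreviations $X:=\nabla\varphi_0$ and $Y:=\nabla\varphi_1$,
\begin{equation}\label{phiD}
\begin{aligned}
\varphi_0&:=R, & D_0&:=T^{jk}{}_{;jk},\\
\varphi_1&:=\tfrac12|X|^2, & D_1&:=\sca{\nabla D_0}{X}-T(X,X),\\
\varphi_2&:=\{\varphi_0,\varphi_1\},\qquad
 & D_2&:=\{D_0,\varphi_1\}+\{\varphi_0,D_1\},\\
\varphi_3&:=\tfrac12|Y|^2, & D_3&:=\sca{\nabla D_1}{Y}-T(Y,Y),\\
\varphi_4&:=\sca XY,
 & D_4&:=\sca{\nabla D_0}{Y}+\sca{X}{\nabla D_1}-2T(X,Y).
\end{aligned}
\end{equation}
The invariants are $\G_2:=\G(\varphi_3,D_3)$, $\G_3:=\G(\varphi_2,D_2)$ and
$\G_4:=\G(\varphi_4,D_4)$, where
\begin{equation}\label{G}
\G(\varphi,D):=\frac1\lambda\det
\begin{pmatrix}
(\varphi_0)_x&(\varphi_0)_y&D_0\\
(\varphi_1)_x&(\varphi_1)_y&D_1\\
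\varphi_x&\varphi_y&D
\end{pmatrix}.
\end{equation}
Apart from those with the index $4$, these functions and their numbering are
taken from \cite{Ma-Sh}. If $\varphi_2$ has no zeros, there is exactly one
vector field $\eta$ with
\begin{equation}\label{eta}
\eta\varphi_0=D_0,\quad \eta\varphi_1=D_1;\qquad\text{explicitly,}\quad
\eta u=\frac{D_0\{u,\varphi_1\}+D_1\{\varphi_0,u\}}{\varphi_2}.
\end{equation}
Finally, for any vector field $\xi$ we set
\begin{equation}\label{F}
F_\xi:=\hat A^{ijk}p_ip_jp_k-\tfrac14H\,\xi^ip_i .
\end{equation}

\begin{thm}\label{main1}
Let $A$ be holomorphic, and suppose that $\varphi_2$ has no zeros.
\begin{enumerate}
\item[(a)] If $A$ is compatible with $g$, then $\G_2=\G_3=\G_4=0$, and
 $F_\eta$ is the only cubic integral with the $3$-codifferential $A$.
\item[(b)] If $\G_3=\G_4=0$, then $A$ is compatible with $g$.
\item[(c)] If $\G_2=\G_3=0$ and the zero set of $\varphi_4$ has empty
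 interior, then $A$ is compatible with $g$.
\end{enumerate}
\end{thm}

The same argument gives the second theorem of \cite{Ma-Sh}, which concerns the
case $\varphi_2\equiv0$. With $\Delta=\Div\nabla$, put
\begin{equation}\label{star}
\varphi_1^*:=\Delta R,\qquad
D_1^*:=\Delta D_0-2(T^{jk}R_{;j})_{;k},\qquad
\cD:=D_1\,d\varphi_0-D_0\,d\varphi_1 .
\end{equation}
Define $Y^*,\varphi_2^*,\varphi_3^*,D_2^*,D_3^*,\G_2^*,\G_3^*,\eta^*$ by the
formulas above, with $\varphi_1^*,D_1^*$ in place of $\varphi_1,D_1$.

\begin{thm}\label{main2}
Let $A$ be holomorphic. Suppose that $\varphi_2\equiv0$ and that
$\varphi_2^*=\{R,\Delta R\}$ has no zeros. Then $A$ is compatible with $g$ if
and only if $\G_2^*$, $\G_3^*$ and $\cD$ vanish. In that case $F_{\eta^*}$ is
the only cubic integral with the $3$-codifferential $A$.
\end{thm}

\subsection{Comparison with the original statements}\label{compare}
Parts (a) and (b) of Theorem \ref{main1} give a criterion by two invariants,
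uniqueness, and an explicit formula under exactly the hypotheses of
\cite[Theorem 1.1]{Ma-Sh}. That theorem is stated with the pair $\G_2,\G_3$.
We shall see that the two pairs are related by
\begin{equation}\label{syzygy}
\varphi_4\,\G_4=2\varphi_1\,\G_2-\varphi_2\,\G_3 ,
\end{equation}
so passing to $\G_3,\G_4$ amounts to cancelling the factor $\varphi_4$.

Call $g$ \emph{exceptional} if $\varphi_4$ vanishes on a non-empty open set on
which $\varphi_2\ne0$. \emph{One assertion of \cite[Theorem 1.1]{Ma-Sh} is not
proved here: that $\G_2=\G_3=0$ is sufficient also for exceptional metrics.}
The argument of \cite{Ma-Sh} does not prove it either. In Section
\ref{exceptional} we show that exceptional metrics exist and that the
elimination step \cite[Lemma 3.1(c)]{Ma-Sh} fails for them. We do not know
whether the assertion itself is true. Compatibility for these metrics is
decided by parts (a) and (b).

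\medskip\noindent\textbf{Remarks. 1.}
We normalise $A$ as in \cite[Definition 2.1]{Ma-Sh}; formula (1.3) there gives
$A/2$, which does not affect compatibility. Our $F_\eta$ is the integral of
\cite[Proposition 3.2]{Ma-Sh}. In its tensor form \cite[(1.12)]{Ma-Sh}, with
$J$ the multiplication by $\mathrm i$, the term $\hat B$ should carry a factor
$\frac18$. The same applies to the starred formula.

\smallskip\noindent\textbf{2.}
In the notation of \cite[(1.13)]{Ma-Sh}, our $D_1^*$ is
$\Delta D_0-8\,\Re\big((A_{;z}R_{;z})_{;z}\big)$. The coefficient printed there
is $2$; the value $8$ is derived in Section \ref{degenerate}.

\subsection{Previous results and sources of the method}
The invariants $\G_2,\G_3$, their starred versions, and the formula for the
integral are due to Matveev and Shevchishin. We are not aware of a proof of
their criterion other than the original one. Linear integrals were
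characterised by curvature invariants in Darboux's book \cite{Da}, where one
also finds the classical device of using two such invariants as coordinates.
For quadratic integrals see Kruglikov \cite{Kr}, whose invariants $I_{4a}$ and
$I_{4b}$ are $\varphi_4$ and, up to sign, $\varphi_2$.

Two of our lemmas are known, and we include their short proofs. Lemma
\ref{reduction} reduces the problem to an inhomogeneous Killing equation. It
appears in Karlovini and Rosquist \cite[\S IV]{Ka-Ro} and, for integrals of any
degree, in Sharafutdinov \cite[\S2]{Sh}; the area-preserving vector field in it
was also found in \cite{Du-Ma-To}. Lemma \ref{curvature} is the first deduced
equation of \cite[\S3.1]{Ma-Sh}; compare \cite[\S4]{Sh}.

We were guided by the observation that $D_i$ is the derivative at $t=0$ of the
invariant $\varphi_i$ of the metric $g+2tT$. The principle that the variation
of an invariant in the direction $\Lie_\xi g$ is its derivative along $\xi$ is
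standard in relativity \cite{St-Wa}, and Khavkine \cite{Kh} uses it in
constructing compatibility conditions for the Killing operator. The proofs
below do not depend on it.

\section{The inhomogeneous Killing equation and the Leibniz rule}

\subsection{Reduction to an equation for a vector field}
For $g=\lambda\,dz\,d\bar z$ the only Christoffel symbols that can be non-zero
are $\Gamma^z_{zz}=\lambda_z/\lambda$ and its conjugate. Hence
\begin{equation}\label{T}
T=4\,\Re\big((a_z+3a\lambda_z/\lambda)\,\partial_z\otimes\partial_z\big).
\end{equation}
In particular $\tr T=0$. For a vector field $\xi$ we put
\begin{equation}\label{E}
E_\xi:=\tfrac12\Lie_\xi g-T,\qquad\text{so that}\qquad \tr E_\xi=\Div\xi .
\end{equation}

\begin{lem}\label{reduction}
Let $A$ be holomorphic. The cubic integrals with the $3$-codifferential $A$ are
precisely the functions $F_\xi$ for which $E_\xi=0$.
\end{lem}

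\begin{proof}
Since $H=2p\bar p/\lambda$, the term $\Re(bp^2\bar p)$ in \eqref{ab} is $H$
times an arbitrary real linear form. So the cubic forms with the
$3$-codifferential $A$ are the $F_\xi$. Hamilton's equations read
$\dot z=2\bar p/\lambda$ and $\dot p=H\lambda_z/\lambda$. As $a_{\bar z}=0$,
they give
\[
\tfrac{d}{dt}(ap^3)=H\,(a_z+3a\lambda_z/\lambda)\,p^2 .
\]
By \eqref{T} the real part of this is $\frac14H\,T(\dot\gamma,\dot\gamma)$,
where $\gamma$ is the geodesic. Also
$\frac d{dt}(\xi^ip_i)=\sca{\nabla_{\dot\gamma}\xi}{\dot\gamma}
=\frac12(\Lie_\xi g)(\dot\gamma,\dot\gamma)$. Therefore
$\frac{d}{dt}F_\xi=-\frac14H\,E_\xi(\dot\gamma,\dot\gamma)$.
\end{proof}

This is the only place where we use that $A$ is holomorphic.

\subsection{Derivatives of invariants along a vector field}

\begin{lem}\label{curvature}
If $E_\xi=0$, then $\xi R=D_0$.
\end{lem}

\begin{proof}
By \eqref{E}, $\Div\xi=0$, and $T^{jk}$ is the symmetric part of $\xi^{j;k}$.
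Thus $T^{jk}=\xi^{j;k}+\rho\,\omega^{jk}$ for some function $\rho$. The Ricci
identity gives $\xi^{j;k}{}_{;j}=(\Div\xi)^{;k}+R\,\xi^k=R\,\xi^k$. Since
$\omega$ is parallel and skew,
$D_0=(R\,\xi^k)_{;k}+\rho_{;jk}\,\omega^{jk}=\xi R$.
\end{proof}

\begin{lem}\label{leibniz}
For every vector field $\xi$ and all functions $u,v$,
\begin{align}
\sca{\nabla(\xi u)}{\nabla v}+\sca{\nabla u}{\nabla(\xi v)}
 -2T(\nabla u,\nabla v)
 &=\xi\sca{\nabla u}{\nabla v}+2E_\xi(\nabla u,\nabla v),\label{L1}\\
\{\xi u,v\}+\{u,\xi v\}&=\xi\{u,v\}+\{u,v\}\tr E_\xi .\label{L2}
\end{align}
\end{lem}

\begin{proof}
Apply $\Lie_\xi$ to the equalities $\sca{\nabla u}{\nabla v}=g^{-1}(du,dv)$ and
$du\wedge dv=\{u,v\}\,\omega$. Use that $\Lie_\xi$ commutes with $d$, that
$(\Lie_\xi g^{-1})(du,dv)=-(\Lie_\xi g)(\nabla u,\nabla v)$, and that
$\Lie_\xi\omega=(\Div\xi)\,\omega$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{generic}

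\noindent\emph{There is only one candidate.}
Formula \eqref{L1} with $u=v=\varphi_0$ shows that
\begin{equation}\label{XX}
\xi\varphi_0=D_0\quad\Longrightarrow\quad D_1-\xi\varphi_1=E_\xi(X,X).
\end{equation}
If $E_\xi=0$, then Lemma \ref{curvature} and \eqref{XX} give
$\xi\varphi_0=D_0$ and $\xi\varphi_1=D_1$, that is, $\xi=\eta$. By Lemma
\ref{reduction}, $A$ is compatible with $g$ if and only if the tensor
$E:=E_\eta$ vanishes, and then the integral is $F_\eta$.

\medskip\noindent\emph{The invariants are components of $E$.}
In \eqref{G}, subtract from the last column $\eta^1$ times the first and
$\eta^2$ times the second. By \eqref{eta} its two upper entries become zero, so
\[
\G(\varphi,D)=\varphi_2\,(D-\eta\varphi).
\]
Now apply Lemma \ref{leibniz} with $\xi=\eta$. For
$(u,v)=(\varphi_1,\varphi_1)$ the left-hand side of \eqref{L1} is $2D_3$. For
$(u,v)=(\varphi_0,\varphi_1)$ the left-hand sides of \eqref{L1} and \eqref{L2}
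are $D_4$ and $D_2$. Hence
\begin{equation}\label{components}
\G_2=\varphi_2\,E(Y,Y),\qquad
\G_4=2\varphi_2\,E(X,Y),\qquad
\G_3=\varphi_2^2\,\tr E .
\end{equation}
Moreover, $E(X,X)=0$ by \eqref{XX} and \eqref{eta}. The fields $X,Y$ form a
frame, because their Gram determinant is $\varphi_2^2$. So $E=0$ if and only if
$\G_2=\G_4=0$, and then also $\G_3=0$. This proves (a).

\medskip\noindent\emph{The trace.}
Inverting the Gram matrix of $X,Y$, we get
\begin{equation}\label{trace}
\varphi_2^2\,\tr E=|Y|^2E(X,X)-2\sca XY\,E(X,Y)+|X|^2E(Y,Y).
\end{equation}
Multiplied by $\varphi_2$, this is the identity \eqref{syzygy}. If $\G_3=0$, it
reads $\varphi_4\G_4=2\varphi_1\G_2$. In case (b) it gives $\G_2=0$, since
$\varphi_1>0$. In case (c) it gives $\G_4=0$ on a dense set, and so everywhere.
In both cases $E=0$. \qed

\section{Metrics with $\varphi_2\equiv0$ and proof of Theorem
\ref{main2}}\label{degenerate}

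Suppose that $E_\xi=0$. Then $\Div\xi=0$, $\xi R=D_0$ and
$\Lie_\xi g^{-1}=-2T$. Consequently
$[\xi,X]^k=(D_0)^{;k}-2T^{jk}R_{;j}$, and
\[
\xi(\Delta R)=\xi(\Div X)-X(\Div\xi)=\Div[\xi,X]=D_1^* .
\]
Thus $\xi=\eta^*$. By Lemma \ref{reduction}, it remains to decide when
$E:=E_{\eta^*}$ vanishes.

As $dR\ne0$ and $\varphi_2\equiv0$, locally $\varphi_1=f(R)$ for a smooth
function $f$. Hence $\cD=(D_1-f'D_0)\,dR=(D_1-\eta^*\varphi_1)\,dR$. By
\eqref{XX}, and by the computation leading to \eqref{components} with
$\varphi_1^*,D_1^*$ in place of $\varphi_1,D_1$,
\[
\cD=E(X,X)\,dR,\qquad
\G_2^*=\varphi_2^*\,E(Y^*,Y^*),\qquad
\G_3^*=(\varphi_2^*)^2\tr E .
\]
So the three conditions are necessary. Conversely, if they hold, then
\eqref{trace}, written for the frame $X,Y^*$, gives
$\sca X{Y^*}\,E(X,Y^*)=0$. To conclude that $E=0$, it is enough to show that
$\sca X{Y^*}\ne0$ on a dense set.

Since $\nabla_XX=\nabla\varphi_1=f'X$, the Hessian of $R$ has the eigenvalues
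$f'$ and $\Delta R-f'$. Bochner's formula
$\Delta\varphi_1=|\nabla^2R|^2+\sca{\nabla R}{\nabla\Delta R}+R\,|\nabla R|^2$
therefore yields
\[
\sca X{Y^*}=f'\Delta R+2ff''-(f')^2-(\Delta R-f')^2-2Rf .
\]
The functions $R,\Delta R$ are local coordinates, because $\varphi_2^*\ne0$.
For each fixed value of $R$ the right-hand side is a polynomial of degree
exactly two in $\Delta R$. So it cannot vanish on a non-empty open set. \qed

\section{Metrics with $\varphi_4\equiv0$}\label{exceptional}

This section is not needed for the theorems. It justifies what was said about
exceptional metrics in \S\ref{compare}.

The principal equation
$K_{;\bar z\bar z}=-\frac{\mathrm i}2g^2A_{;z}$ of \cite{Ma-Sh} is the equation
$E_\xi=0$ for $\xi=\{K,\cdot\,\}$. In our notation, Lemma 3.1(c) and Corollary
3.1 of \cite{Ma-Sh} infer $E=0$ from
\[
\tr E=E(X,X)=E(Y,Y)=0 .
\]
The reason given is that a linear elimination is invertible, and the
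holomorphicity of $A$ is not used. By \eqref{trace} the inference is valid at
exactly those points where $\sca XY\ne0$. The following example shows that its
conclusion can really fail.

\begin{prop}\label{example}
There is a real-analytic metric on a disc with $\varphi_4\equiv0$ and with
$\varphi_2$ nowhere zero. For this metric there is a smooth, not necessarily
holomorphic, $3$-codifferential $A$ such that $\G_2=\G_3=0$, although the
equation $E_\xi=0$ has no solution.
\end{prop}

\begin{proof}
We work near $(x,y)=(0,1)$. The metric $g=y^2dx^2+G(x,y)^2dy^2$ has the
curvature $R=G_y/(yG^3)-G_{xx}/(y^2G)$. By the Cauchy--Kovalevskaya theorem the
problem
\[
G_{xx}=yG_y/G^2-xy^2G,\qquad G(0,y)=1,\quad G_x(0,y)=0
\]
has an analytic solution. For this solution $\varphi_0=x$ and
$\varphi_1=1/(2y^2)$, whence $\varphi_4=0$ and $\varphi_2=-1/(y^4G)$.

The tensor $T=h\,(\partial_x\otimes\partial_y+\partial_y\otimes\partial_x)$ is
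trace-free for any function $h$. The equation $T^{jk}{}_{;jk}=0$ is linear in
$h$, with analytic coefficients and principal part $2h_{xy}$. Prescribing
Cauchy data on the non-characteristic line $x+y=1$, we find a local solution
$h$ without zeros. This $T$ comes from a smooth $3$-codifferential: by
\eqref{T}, one only has to prescribe $(\lambda^3a)_z$ in a complex coordinate
for $g$, and the inhomogeneous Cauchy--Riemann equation is locally solvable.

Now $D_0=0$ and $T(X,X)=T(Y,Y)=0$. Hence $D_1=D_2=D_3=0$, so that $\G_2=\G_3=0$
and $\eta=0$. By the first step of Section \ref{generic}, no field other than
$\eta$ can solve $E_\xi=0$. But $E_\eta=-T\neq0$.
\end{proof}

\noindent\textbf{Remark.}
A real-analytic metric on a closed connected surface is never exceptional.
Indeed, $\varphi_4=X\varphi_1$ would vanish everywhere. Then $XR=2\varphi_1$
would be constant along each trajectory of the complete field $X$, and since
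$R$ is bounded, we would get $X\equiv0$ and $\varphi_2\equiv0$. So for these
metrics the original pair $\G_2,\G_3$ is a criterion on every domain where
$\varphi_2\neq0$.

\section{Conclusion}

Two independent curvature invariants leave one candidate for the cubic
integral, and the compatibility conditions are the components of the error
$\frac12\Lie_\eta g-T$ made by this candidate. What remains open is whether, for
an exceptional metric and a \emph{holomorphic} $A$, the equations $\G_2=\G_3=0$
force $\G_4=0$. By Proposition \ref{example}, a proof of this would have to use
the holomorphicity of $A$ beyond the reduction in Lemma \ref{reduction}.

\end{document}
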